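\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\overline{\operatorname{dens}}}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Exceptional values and coefficient restrictions]
{Borel exceptional values and the Landau--Montel problem for functions with
restricted Taylor coefficients}
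\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 30D35; Secondary: 30B10, 30C15, 30D20.}
\keywords{Gap series; Borel exceptional values; lacunary polynomials; Wronskians.}

\begin{abstract}
Let $f$ be an analytic function and let $\calN$ be the set of indices of its
non-zero Taylor coefficients. We prove two sharp results relating the upper
density of $\calN$ to the zeros of $f$, with no assumption on growth. First,
if $f$ is entire and has a Borel exceptional value, then the upper density of
$\calN$ equals an explicit positive rational number. This extends a theorem of
Pfluger and P\'olya to infinite order and solves Problem 2.13(b) of Hayman's
collection. Second, if $f=1+a_1z+\dots+a_pz^p+\cdots$ with $a_p\neq0$, and
$\calN$ has upper density less than $1/p$, then there is a radius $R$,
depending only on $\calN$ and $a_1,\dots,a_p$, such that $f$ has $p$ zeros in
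$|z|<R$ whenever it is analytic there. The constant $1/p$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $f$ be an analytic function whose Taylor coefficients vanish outside a set
$\calN$ of non-negative integers. If $\calN$ is thin, then $f$ is forced to
have zeros. The model result is due to Fej\'er \cite{Fejer}: a polynomial
$1+z+\sum_k c_kz^{n_k}$, with $1<n_1<n_2<\cdots$, has a zero of modulus at most
$\prod_k n_k/(n_k-1)$. This bound stays finite as the degree grows precisely
when
\begin{equation}\label{eq:fejer}
\sum_{k}\frac1{n_k}<\infty.
\end{equation}
A transcendental entire function whose exponents satisfy \eqref{eq:fejer}
takes every value infinitely often, by a theorem of Biernacki
\cite{Biernacki}, and has no finite deficient value, by a theorem of Murai
\cite{Murai}. When only the density of $\calN$ is restricted, the classical
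theory \cite{Polya, PP, Fuchs} requires $f$ to have finite order.

We consider two questions in which no bound on the growth is available. How
thin can $\calN$ be if $f$ is entire and has a Borel exceptional value? How
thin must $\calN$ be to force a given number of zeros into a fixed disk? We
find the exact density threshold in both cases.

Our starting point is the recent work of Miheisi and Seco \cite{MS} on
uniqueness sets in Dirichlet-type spaces. They average over roots of unity to
split a function with restricted coefficients into its components along residue
classes, and then prove a uniqueness theorem for each class in which $\calN$ is
sparse. In their setting the modulus comes from an arithmetic hypothesis on
$\calN$. We follow the same scheme for sets with no arithmetic structure, by
showing that a function with few zeros supplies a suitable modulus itself.

\subsection{The setting: Borel exceptional values}\label{subsec:setting}

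We write $\wh f(n)$ for the Taylor coefficients of $f$, and
$\supp\wh f=\{n:\wh f(n)\neq0\}$. The upper density of $\calN$ is
$$
\ud(\calN)=\limsup_{x\to\infty}\frac{|\calN\cap[0,x)|}{x}.
$$
An entire function has \emph{Fabry gaps} if $\ud(\supp\wh f)=0$.

A number $a\in\C$ is a \emph{Borel exceptional value} of a non-constant entire
function $f$ if the exponent of convergence $\lambda$ of the zeros of $f-a$ is
less than the order of $f$. For $f$ of infinite order, this just means that
$\lambda<\infty$. Dividing by a canonical product, and absorbing the terms of
low degree in the exponent into it, we obtain a factorization
\begin{equation}\label{eq:factor}
f-a=\Pi e^g,
\end{equation}
where $\Pi$ is entire of order at most $\lambda$, and $g\not\equiv0$ is entire
with $\wh g(n)=0$ for $n\leq\lambda$. These conditions determine $\Pi$ and $g$.

\subsection{Main results}

Pfluger and P\'olya \cite{PP} proved that if $f$ has finite order $k$ and a
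Borel exceptional value, then $\supp\wh f$ has a density, which is one of
$1/k,2/k,\dots,1$. Problem 2.13 in Hayman's collection \cite{HL} asks whether
a function of arbitrary order with Fabry gaps must be free of (a) Picard
values, (b) Borel exceptional values, (c) deficient values. Each of these
statements implies the one before it. All three hold for finite order
\cite{Fuchs}, but Murai \cite{Murai} showed that (c) fails in general. For (b),
which was studied by K\"ovari \cite{Kovari}, the weakest sufficient gap
condition that we know of in the literature is Murai's \eqref{eq:fejer}. Our
first result proves (b), and determines the upper density exactly.

\begin{theorem}\label{thm:borel}
Let $f$ be an entire function, of finite or infinite order, with a Borel
exceptional value $a$, and let $\Pi$ and $g$ be as in \eqref{eq:factor}. Let
$q$ be the greatest common divisor of $\supp\wh g$, and let $m$ be the number
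of residue classes modulo $q$ which meet $\supp\wh\Pi$. Then
$$
\ud(\supp\wh f)=\frac mq.
$$
In particular, an entire function with Fabry gaps has no finite Borel
exceptional value.
\end{theorem}

Even for functions without zeros, this goes well beyond excluding Fabry gaps.
For instance, if $g$ is any entire function with $g'(0)\neq0$, then the
non-zero coefficients of $e^g$ have upper density $1$. Every rational number in
$(0,1]$ occurs at infinite order, as the functions
$(1+z+\dots+z^{m-1})\exp(\exp z^q)$ show. In Section \ref{subsec:necessity} we
show that, in contrast with finite order, the lower density may be zero, and
that the hypothesis $\lambda<\infty$ cannot be relaxed.

Our second result concerns a fixed disk. Extending work of Landau and Fej\'er,
Montel \cite{Montel} proved that a polynomial $1+a_1z+\dots+a_pz^p+\cdots$, with
$a_p\neq0$, has $p$ zeros in a disk depending only on $a_1,\dots,a_p$ and on
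the number of terms. Finding bounds of this kind is known as the Landau--Montel
problem; see \cite{Biernacki} and \cite[Chap.~VIII]{Marden}. The classical
bounds involve the number of terms or, like Fej\'er's, a product over the
exponents. We show that a density condition is enough.

\begin{theorem}\label{thm:landau}
Let $p\geq1$, let $a_1,\dots,a_p\in\C$ with $a_p\neq0$, and suppose that
$\ud(\calN)<1/p$. Then there exists $R<\infty$ such that every function
$$
f(z)=1+a_1z+\dots+a_pz^p+\sum_{n\in\calN,\ n>p}c_nz^n
$$
which is analytic in $|z|<R$ has at least $p$ zeros there, counted with
multiplicity.
\end{theorem}

The function $\exp(z^p)$ shows that upper density $1/p$ cannot be allowed. For
$p=1$, the theorem says that Fej\'er's polynomials have a zero in a disk
independent of the degree as soon as their exponents avoid a fixed set of
positive lower density.

\subsection{The case when a residue class is missing}

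For $q\geq1$ and $l\in\Z$, the component of $f$ along the class $l$ modulo $q$
is
\begin{equation}\label{eq:average}
f_{l,q}(z)=\sum_{n\equiv l\bmod q}\wh f(n)z^n
=\frac1q\sum_{\alpha^q=1}\alpha^{-l}f(\alpha z);
\end{equation}
compare \cite[Lemma 3.5]{MS}. Note that $(fe^G)_{l,q}=f_{l,q}e^G$ whenever $G$
is a function of $z^q$.

If a component vanishes, then \eqref{eq:average} is a linear relation between
rotations of $f$. Such relations are governed by Borel's theorem (see
\cite[Chap.~1]{YY}): if $\Pi_j$ are entire of order at most $\lambda<\infty$,
$h_j$ are entire, no difference $h_j-h_k$ with $j\neq k$ is a polynomial of
degree at most $\lambda$, and the finite sum $\sum_j\Pi_je^{h_j}$ vanishes
identically, then every $\Pi_j$ vanishes identically.

\begin{lemma}\label{lem:periodic}
Let $\Pi$ be entire of order at most $\lambda<\infty$, let $g\not\equiv0$ be
entire with $\wh g(n)=0$ for $n\leq\lambda$, and let $q=\gcd\supp\wh g$. If
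$(\Pi e^g)_{l,Q}\equiv0$, then $\Pi_{l,q'}\equiv0$, where $q'=\gcd(q,Q)$.
\end{lemma}

\begin{proof}
We have $\sum_{\alpha^Q=1}\alpha^{-l}\Pi(\alpha z)e^{g(\alpha z)}=0$. A
difference $g(\alpha z)-g(\beta z)$ vanishes if $(\alpha/\beta)^{q'}=1$, and
otherwise has a term of degree greater than $\lambda$. Collect the terms with
equal exponents. The coefficient of $e^g$ is $q'\Pi_{l,q'}$, and it vanishes by
Borel's theorem.
\end{proof}

The general case is reduced to this one by a descent. Suppose that a positive
proportion of the coefficients of $f=\Pi e^g$ vanish, and that $g$ is large on
some disk. In Section \ref{sec:gaps} we find a modulus $d$ for which nearly the
same proportion of the components $f_{l,d}$ are much smaller than $e^g$ on one
circle. In Section \ref{sec:symmetry} we deduce that $g$ is a function of
$z^q$, for some $q\mid d$, up to a much smaller remainder. Removing this
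function of $z^q$ from $g$ preserves the gaps and the first $q$ coefficients of
$f$. In Section \ref{sec:descent} we repeat the procedure until $q$ is bounded.

\subsection{Notation and conventions}

The following conventions apply throughout.

\begin{enumerate}[label=\arabic*., itemsep=3pt]
\item
$\D$ is the unit disk, $M(r,f)=\max_{|z|\leq r}|f(z)|$, and $\|x\|$ is the
distance from $x\in\R$ to $\Z$. Analytic on a closed set means analytic in a
neighbourhood of it.
\item
A set $Z$ of non-negative integers is \emph{$(\gamma,X_0)$-abundant} if for
every $X\geq X_0$ there is $Y\in[X,2X]$ with $|Z\cap[0,Y)|\geq\gamma Y$.
\item
In Sections \ref{sec:gaps} and \ref{sec:symmetry}, the numbers $0<\kappa<1/5$
and $X_0\geq1$ are fixed, and $L$ is sufficiently large in terms of them.
Implied constants depend at most on $\kappa$, and $o(\cdot)$ refers to
$L\to\infty$. We put
$$
\eps=L^{-0.01},\quad \delta=L^{-0.02},\quad \eta=L^{-0.1},\quad
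\rho=L^{0.4},\quad \omega=\exp(-L^{0.9}).
$$
\item
A pair $(\Pi,g)$ of functions analytic on $\overline\D$ is
\emph{$L$-admissible} if $g(0)=0$ and
\begin{gather*}
\log M(1,g)=L,\qquad \log M(e^{-\eps},g)>(1-\kappa)L,\\
\log M(1,\Pi)\leq e^{(1-5\kappa)L}.
\end{gather*}
\item
The derivative of a convex function is its right derivative.
\end{enumerate}

\section{From gaps to residue classes}\label{sec:gaps}

\subsection{Points of almost maximal modulus}

We will use the following standard interpolation estimate twice.

\begin{lemma}\label{lem:interpolation}
Let $\phi$ be analytic on $|z|\leq7R$. Suppose that $|\phi|\leq a$ at $n$ points
of the disk $|z|\leq R$ whose mutual distances are at least $\beta$. Then
$$
M(R,\phi)\leq na(2R/\beta)^{n-1}+2\cdot3^{-n}M(7R,\phi).
$$
\end{lemma}

\begin{proof}
The first term bounds the Lagrange interpolation polynomial at the given points
$z_j$. The second bounds the remainder, which equals
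$$
\frac1{2\pi i}\int_{|\zeta|=7R}\frac{\phi(\zeta)}{\zeta-z}
\prod_j\frac{z-z_j}{\zeta-z_j}\,d\zeta. \qedhere
$$
\end{proof}

The next lemma will show that, on most circles in a suitable range, the points
where $|e^g|$ is almost maximal lie close to the vertices of a regular
$d$-gon, with $\log d$ much smaller than $L$. There may be more than $L$ such
local maxima, so Dirichlet's approximation theorem alone does not give this.
We first show that their arguments satisfy many integer relations. The
normalization of $H$ is in the spirit of the Wiman--Valiron method
\cite{HaymanWV}. Comparing a logarithmic derivative with its reflection, as we
do in Step 2, is also the basis of Li's bound \cite{Li} for the number of exact
maximum modulus points.

\begin{lemma}\label{lem:peaks}
Let $1\leq N\leq L^{1.01}$, and let $H$ be analytic on the strip
$|\re\zeta|\leq\rho$, with period $2\pi iN$. Suppose that
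\begin{equation}\label{eq:linear}
\Bigl|\log\max_{t\in\R}|H(\sigma+it)|-\sigma\Bigr|\leq\eta,
\qquad |\sigma|\leq\rho,
\end{equation}
and put $b(\sigma)=\max_t\re H(\sigma+it)$. Then $b(\sigma)=e^\sigma+O(\eta)$
for $|\sigma|\leq3$. Moreover, for every $s\in[1,2]$ outside a set of measure
$O(\eta)$, there exist $\sigma\in[0,1]$ and a positive integer
$d\leq\exp(L^{0.82})$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $b(\sigma+\xi)\leq b(\sigma)+s\xi+L\xi^2$ for $-1\leq\xi\leq1$;
\item if $\re H(\sigma+it)\geq b(\sigma)-\omega$, then
$\|d\cdot t/(2\pi N)\|\leq1/L$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the function $b$.}
Write $H(\zeta)=e^\zeta\psi(\zeta)$. Then $|\psi|\leq2$, so $\psi'$ and $\psi''$
are $O(1/\rho)$ for $|\re\zeta|\leq\rho/2$. In particular, $H'$ and $H''$ both
equal $H+O(1/\rho)$ for $|\re\zeta|\leq3$. Let $|\sigma|\leq3$. Starting from a
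point where $|H(\sigma+it)|$ is maximal and changing $t$ by at most $\pi$, we
reach a point where $\re H=e^\sigma+O(\eta)$. Hence
$b(\sigma)=e^\sigma+O(\eta)$.

The function $b$ is convex by the three lines theorem. If the maximum defining
$b(\sigma)$ is attained at $\zeta$, then $\re H(\zeta+\xi)\leq b(\sigma+\xi)$
for real $\xi$, with equality at $\xi=0$. So wherever $b'$ is differentiable in
$[-3,3]$,
\begin{equation}\label{eq:b-derivatives}
b'(\sigma)=\re H'(\zeta)=e^\sigma+O(\eta),\qquad
b''(\sigma)\geq\re H''(\zeta)=e^\sigma+O(\eta).
\end{equation}
Let $E$ be the set of such $\sigma\in[0,\log2]$ for which, in addition,
$b'(\sigma+\xi)-b'(\sigma-\xi)\leq L\xi$ whenever $0<\xi\leq1$. The measure
$db'$ has mass $O(1)$ on $[-2,2]$. By the Hardy--Littlewood maximal inequality,
$[0,\log2]\setminus E$ therefore has measure $O(1/L)$. By
\eqref{eq:b-derivatives}, the set $b'(E)$ lies in $[1-O(\eta),2+O(\eta)]$ and
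has measure at least $\int_Eb''\geq1-O(\eta)$. Thus every $s\in[1,2]$ outside a
set of measure $O(\eta)$ equals $b'(\sigma)$ for some $\sigma\in E$, and then
(a) holds.

\smallskip\noindent
\emph{Step 2: local inverses.}
Let $w=\lceil L^{0.39}\rceil$, so that $w=o(\rho)$. Cover $[0,2\pi N]$ by
$O(L^{0.62})$ intervals of length $w$, and retain those whose centre $t_0$
satisfies $|\psi(it_0)|\geq1/2$. Fix a retained interval. On the disk
$|\zeta-it_0|\leq2000w$ we have $\psi+\psi'=\psi(it_0)+o(1)$. Hence
$H'=e^\zeta(\psi+\psi')$ has a logarithm $\Psi$ there, with
$$
\Psi(\zeta)=\zeta-it_0+O(1),\qquad \Psi'(\zeta)=1+O(1/\rho).
$$
It follows that $\Psi$ is univalent, and that its inverse $\Phi$ is defined on
$|\tau|\leq1000w$, where $\Phi(\tau)=it_0+\tau+O(1)$ and $|\Phi'|\leq2$.

Let $\Phi^*(\tau)=\overline{\Phi(\bar\tau)}$, and let $U$ be the translation
$U\phi(\tau)=\phi(\tau+2\pi i)$. For integers $|j|,|k|\leq w$ put
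$$
F_{j,k}=(U^j-U^k)\Phi+(U^{-j}-U^{-k})\Phi^*.
$$
This function is analytic and $O(1)$ on $|\tau|\leq700w$, and for real $\tau$,
\begin{equation}\label{eq:real}
F_{j,k}(\tau)=2\re\Phi(\tau+2\pi ij)-2\re\Phi(\tau+2\pi ik).
\end{equation}
Let $E_{j,k}=\{\tau\in[0,1]:|F_{j,k}(\tau)|\leq\omega^{1/4}\}$. If $E_{j,k}$ has
measure at least $L^{-3}$, then it contains $n=\lceil L^{0.89}\rceil$ points at
mutual distances at least $L^{-3}/n$, and Lemma \ref{lem:interpolation} gives
\begin{equation}\label{eq:persistent}
M(100w,F_{j,k})\leq\omega^{1/4}e^{O(n\log L)}+O(3^{-n})\leq\exp(-L^{0.89}).
\end{equation}
We discard every $s$ for which $\log s$ lies in some $E_{j,k}$ of measure less
than $L^{-3}$, for some retained interval. This removes a set of measure
$O(L^{0.62}w^2L^{-3})=O(1/L)$.

\smallskip\noindent
\emph{Step 3: integer relations.}
Fix a remaining $s=b'(\sigma)$, with $\sigma\in E$, and put $\tau_0=\log s$.
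Call $\zeta=\sigma+it$ a \emph{peak} if $0\leq t\leq2\pi N$ and
$\re H(\zeta)\geq b(\sigma)-\omega$. At a peak, $|\psi(\zeta)|\geq1-O(\eta)$, so
$t$ lies in a retained interval. For complex $\xi$ with $|\xi|=\sqrt\omega$,
Taylor's formula and (a) give
$$
b(\sigma)+\re(H'(\zeta)\xi)-O(\omega)\leq\re H(\zeta+\xi)
\leq b(\sigma)+s\re\xi+L\omega.
$$
Hence $|H'(\zeta)-s|\leq2L\sqrt\omega$. It follows that
$\Psi(\zeta)=\tau_0+2\pi ij+O(L\sqrt\omega)$ for an integer $|j|\leq w$, and so
\begin{equation}\label{eq:active}
|\zeta-\Phi(\tau_0+2\pi ij)|\leq\omega^{1/3}.
\end{equation}
Call the indices $j$ which arise in this way \emph{active} for the interval. All
peaks have the same real part. So if $j$ and $k$ are active, then
$\tau_0\in E_{j,k}$ by \eqref{eq:real} and \eqref{eq:active}, and by the choice
of $s$ the estimate \eqref{eq:persistent} holds.

For each retained interval we mark some of the numbers
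$$
\theta_n=\frac{\im\Phi(\tau_0+2\pi in)}{2\pi N}.
$$
If there are at most $\sqrt w$ active indices $j$, we mark the corresponding
$\theta_j$. Otherwise there are three active indices $j<j+u<j+v$ with
$v\leq5\sqrt w$, and we mark $\theta_0,\dots,\theta_{2v-1}$. In this second case
we eliminate $\Phi^*$. Since
$F_{j,j+u}=(1-U^u)(U^j\Phi-U^{-j-u}\Phi^*)$, and similarly for $v$, we have
\begin{multline*}
(1-U^u)(1-U^v)(1-U^{v-u})\Phi\\
=U^{-j}\bigl((1-U^v)F_{j,j+u}-U^{v-u}(1-U^u)F_{j,j+v}\bigr).
\end{multline*}
Evaluate this at $\tau_0+2\pi in$, and let $U$ act on sequences by
$U\theta_n=\theta_{n+1}$. By \eqref{eq:persistent},
\begin{equation}\label{eq:recurrence}
|(1-U^u)(1-U^v)(1-U^{v-u})\theta_n|\leq4\exp(-L^{0.89}),\qquad |n|\leq w.
\end{equation}

\smallskip\noindent
\emph{Step 4: the modulus.}
In total we have marked $O(L^{0.62}\sqrt w)=O(L^{0.815})$ numbers. By
Dirichlet's theorem, there is a positive integer $d\leq\exp(L^{0.82})$ such that
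$\|d\theta\|\leq L^{-3}$ for every marked $\theta$.

Consider an interval of the second kind. For any real sequence $y_n$, if
$\|y_n\|\leq\beta$ for $0\leq n<k$ and $\|(1-U^k)y_n\|\leq\beta$ for
$|n|\leq w$, then $\|y_n\|\leq(w+1)\beta$ for $|n|\leq w$. Apply this in turn to
$$
(1-U^v)(1-U^{v-u})d\theta_n,\qquad (1-U^{v-u})d\theta_n,\qquad d\theta_n,
$$
with $k=u$, $v$ and $v-u$ respectively, starting from \eqref{eq:recurrence}.
Each time, the initial values involve only marked numbers. We obtain
$\|d\theta_n\|=O(w^3L^{-3})=o(1/L)$ for $|n|\leq w$.

Thus $\|d\theta_j\|=o(1/L)$ for every active index of every retained interval.
Since $d\omega^{1/3}=o(1/L)$, (b) follows from \eqref{eq:active} and
periodicity.
\end{proof}

\subsection{Small components}

Once $f$ is concentrated near the vertices of a regular $d$-gon, its
coefficients vary slowly along each class modulo $d$. This gives a uniqueness
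theorem for each class separately.

\begin{proposition}\label{prop:components}
Let $(\Pi,g)$ be $L$-admissible and let $f=\Pi e^g$. Suppose that
$Z=\{n\geq0:|\wh f(n)|\leq1\}$ is $(\gamma,X_0)$-abundant, where
$\eps<\gamma\leq1$. Then there exist $r\in[e^{-L},e^{-\eps}]$ and a positive
integer $d\leq\exp(L^{0.82})$ such that
\begin{equation}\label{eq:small-component}
\log M(r,f_{l,d})\leq\max_{|z|=r}\re g(z)-e^{(1-3\kappa)L}
\end{equation}
for at least $(\gamma-\eps)d$ classes $l$ modulo $d$.
\end{proposition}

\begin{proof}
We first choose the circle. The function $y(x)=\log M(e^x,g)$ is convex, and
$y'\geq1$ by the Schwarz lemma. By admissibility, $y'\leq L/\eps=L^{1.01}$ on
$(-\infty,-\eps]$. The interval on which $(1-2\kappa)L\leq y\leq(1-\kappa)L$
lies in $[-L,-\eps]$, and contains $\lfloor\kappa L/(4\rho)\rfloor$ consecutive
subintervals on each of which $y$ increases by $4\rho$. On one of them, say $I$,
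the function $\log y'$ increases by only $O(\rho L^{-1}\log L)$. Let
$N=4\rho/|I|$ be the mean slope of $y$ on $I$. Then $1\leq N\leq L^{1.01}$, and
the oscillation of $y(x)-Nx$ on $I$ is $O(\rho^2L^{-1}\log L)$, which is less
than $\eta$.

Let $x_1$ be the midpoint of $I$, and take $Y$ as in the definition of
abundance for $X=Ne^{y(x_1)}$. Split $[0,Y)$ into dyadic blocks and an initial
interval of length at most $Y/L$. We find $Y'\in[Y/(2L),Y]$ with
\begin{equation}\label{eq:block}
|Z\cap[Y',2Y')|\geq(\gamma-\eta)Y'.
\end{equation}
Define $T$ and $x_0$ by $Y'=NT$ and $T=e^{y(x_0)}$. Since
$|y(x_0)-y(x_1)|\leq\log2L$, the point $x_0$ lies in the middle half of $I$.
Therefore
$$
H(\zeta)=T^{-1}g(e^{x_0+\zeta/N})
$$
satisfies the hypotheses of Lemma \ref{lem:peaks}. Put $S=e^{(1-5\kappa)L}$, so
that $|\Pi|\leq e^S$. As $e^{(1-2\kappa)L}\leq T\leq e^L$, we have
\begin{equation}\label{eq:sizes}
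S\leq e^{(1-3\kappa)L}\leq T\omega^6.
\end{equation}

Let $\ell=NT\omega^2$ and $J_s=[sNT-\ell,sNT+\ell]$. The function
$s\mapsto|Z\cap J_s|/(2\ell)$ is at most $2$, and by \eqref{eq:block} its
integral over $[1,2]$ is at least $\gamma-2\eta$. So we can fix $s$, outside
the exceptional set of Lemma \ref{lem:peaks}, such that $J=J_s$ satisfies
\begin{equation}\label{eq:window}
|Z\cap J|\geq2\ell(\gamma-O(\eta)).
\end{equation}
Let $\sigma$ and $d$ be given by that lemma, and put
$$
r=e^{x_0+\sigma/N},\qquad \nu=sNT,\qquad B=Tb(\sigma),\qquad
c_n=\wh f(n)r^ne^{-B}.
$$
Note that $\log r\in I$ and $B=\max_{|z|=r}\re g\geq T/2$.

Next we estimate the coefficients outside $J$. Cauchy's inequality on the
circles of radii $re^{\pm\omega^3/N}$, together with Lemma
\ref{lem:peaks}(a), gives
$$
|c_n|\leq\exp\bigl(S+LT\omega^6-|n-\nu|\omega^3/N\bigr).
$$
Since $\ell\omega^3/N=T\omega^5$, it follows that
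\begin{equation}\label{eq:tails}
\sum_{n\notin J}|c_n|\leq\exp(-T\omega^5/2).
\end{equation}

Finally we treat the coefficients in $J$. Let $k=\lceil\eta\ell/d\rceil$, so
that $T\omega^3\leq k\leq\ell$. Each class modulo $d$ has at most $2\ell/d+1$
elements in $J$. By \eqref{eq:window}, the number of classes containing at
least $k$ elements of $Z\cap J$ is therefore at least
$(\gamma-O(\eta))d\geq(\gamma-\eps)d$. Fix such a class, with a representative
$l\in J$. Its elements in $J$ have the form $l+dj$ with $|j|\leq R:=2\ell/d$.

Let $\Theta=\{\theta\in[0,2\pi):\re g(re^{i\theta})\geq B-T\omega\}$. By Lemma
\ref{lem:peaks}(b), for $\theta\in\Theta$ we can write
$e^{id\theta}=e^{i\beta(\theta)}$ with $|\beta(\theta)|\leq2\pi/L$. The entire
function
$$
\phi(z)=\frac{e^{-B}}{2\pi}\int_\Theta f(re^{i\theta})e^{-il\theta}
e^{-iz\beta(\theta)}\,d\theta
$$
satisfies $|\phi(z)|\leq\exp(S+2\pi|z|/L)$, and
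$$
|c_{l+dj}-\phi(j)|\leq e^{S-T\omega}\qquad\text{whenever } l+dj\in J.
$$
For $n\in Z$ we have $|c_n|\leq e^{-T/2}$. Hence $|\phi|\leq2e^{S-T\omega}$ at
$k$ integers in $[-R,R]$, and Lemma \ref{lem:interpolation} gives
$$
M(R,\phi)\leq2k(2R)^ke^{S-T\omega}+2\cdot3^{-k}e^{S+14\pi R/L}.
$$
Here $k\log2R\leq2L\ell=o(T\omega)$, while $S$ and $R/L$ are $o(k)$.
Consequently $|c_n|\leq\exp(-T\omega^3)$ for all $n\in J$ in our class. Together
with \eqref{eq:tails}, this gives
$$
e^{-B}M(r,f_{l,d})\leq\sum_{n\equiv l\bmod d}|c_n|\leq\exp(-T\omega^6),
$$
and \eqref{eq:small-component} follows from \eqref{eq:sizes}.
\end{proof}

\section{From residue classes to symmetry}\label{sec:symmetry}

\subsection{A quantitative form of Borel's theorem}

By \eqref{eq:average}, the estimate \eqref{eq:small-component} is an approximate
linear relation between $d$ rotations of $f$. The use of Wronskians to study
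such relations in a disk goes back to Bloch and Cartan \cite{Cartan}; see
Eremenko, Xu and Zhang \cite{EXZ} for recent results with a fixed number of
terms. Here the number of terms can be as large as $\exp(L^{0.82})$, and an
induction which removes one term at a time loses too much. We will instead
remove a definite proportion of the terms at each step. First we record a
standard estimate.

\begin{lemma}\label{lem:jensen}
Let $X\geq1$, and let $\phi$ be analytic on $|z|\leq1-\delta$, with
$M(1-\delta,\phi)\leq e^X$ and $M(1-2\delta,\phi)\geq e^{-X}$. Then there are at
most $\sqrt L\,X$ points $z_i$ such that
\begin{equation}\label{eq:log-derivative}
\left|\frac{\phi'(z)}{\phi(z)}\right|\leq\sqrt L\,X+\sum_i\frac1{|z-z_i|},
\qquad |z|\leq1-2\delta.
\end{equation}
Moreover, on any disk of radius $t\geq e^{-3L}$ contained in
$|z|\leq1-2\delta$, the area means of $|\phi'/\phi|$ and $\log^+(1/|\phi|)$ are
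at most $LX/t$ and $L^2X$ respectively.
\end{lemma}

\begin{proof}
Let $z_i$ be the zeros of $\phi$ in $|z|\leq1-3\delta/2$, with multiplicity, and
write $\phi=\phi_0\prod_iB_i$, where $B_i$ are the corresponding Blaschke
factors for the disk $|z|<1-\delta$. Then $|\phi_0|\leq e^X$. Choose
$|z_*|\leq1-2\delta$ with $|\phi(z_*)|\geq e^{-X}$. Since
$|B_i(z_*)|\leq e^{-c\delta^2}$ for an absolute constant $c>0$, there are
$O(\delta^{-2}X)$ factors. The function $X-\log|\phi_0|$ is non-negative and
harmonic on $|z|<1-3\delta/2$, and is at most $2X$ at $z_*$. By Harnack's
inequality, it is $O(\delta^{-2}X)$ on $|z|\leq1-2\delta$, and its gradient is
$O(\delta^{-3}X)$ there. On the same disk,
$$
|B_i(z)|\geq\frac{|z-z_i|}2,\qquad
\left|\frac{B_i'(z)}{B_i(z)}\right|\leq\frac1{|z-z_i|}+\frac1\delta.
$$
All the claims follow, because $\delta^{-3}=L^{0.06}$, and the means of
$1/|z-z_i|$ and $\log(2/|z-z_i|)$ over a disk of radius $t$ are at most $2/t$
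and $1+\log(2/t)$.
\end{proof}

\begin{lemma}\label{lem:borel}
Let $1\leq K\leq\exp(L^{0.82})$ and $S\geq L$. For $1\leq j\leq K$, let $P_j$
and $h_j$ be analytic in $\D$, with $|P_j|\leq e^S$ and $|h_j|\leq e^L$. Suppose
that
$$
M(1-4\delta,P_j)\geq e^{-S},\qquad
M(1-4\delta,h_j'-h_k')\geq S\exp(L^{0.98})\quad(j\neq k).
$$
Then for every closed disk $D$ of radius $e^{-2L}$ contained in
$|z|\leq1-2\delta$,
$$
\log\max_D\Bigl|\sum_{j=1}^KP_je^{h_j-h_1}\Bigr|\geq-S\exp(L^{0.9}).
$$
\end{lemma}

\begin{proof}
Put $\phi_j=P_je^{h_j}$ and $\Delta_{ab}=h_a'-h_b'$. For
$J\subseteq\{1,\dots,K\}$, let $W_J$ be the Wronskian of the functions $\phi_j$,
$j\in J$, divided by $\prod_{j\in J}e^{h_j}$, with $W_\emptyset=1$. Set
$$
S_k=6K^2S\,k^{L^{0.05}},\qquad V=S\exp(L^{0.9}),
$$
so that $S_k\leq S\exp(L^{0.88})$ for $k\leq K$. If $|z|\leq1-\delta$, then $h_j$
varies by at most $1$ on the disk of radius $e^{-3L}$ about $z$. Hence
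$|\phi_j^{(n)}(z)e^{-h_j(z)}|\leq n!\,e^{3Ln+S+1}$, and expanding the
determinant gives
\begin{equation}\label{eq:W-upper}
M(1-\delta,W_J)\leq e^{S_1}.
\end{equation}
We claim that for every non-empty $I\subseteq\{1,\dots,K\}$,
\begin{equation}\label{eq:W-lower}
M(1-2\delta,W_I)\geq e^{-S_{|I|}}.
\end{equation}
This holds by hypothesis if $|I|=1$. Let $|I|=k\geq2$, and assume the claim for
all smaller sets.

\smallskip\noindent
\emph{Step 1: splitting $I$.}
For distinct $a,b\in I$, the subharmonic function $\log^+(|\Delta_{ab}|/V)$ is at
most $2L$ on $|z|\leq1-\delta$, and at least $L^{0.98}/2$ at some point of
$|z|\leq1-4\delta$. The Poisson kernel of the circle $|z|=1-3\delta$ at that
point is at most $2/\delta$. So $|\Delta_{ab}|>V$ on a subset of this circle of
normalized measure at least $L^{-0.04}/8$.

Lemma \ref{lem:jensen}, with $X=2L$, associates at most $L^2$ points with each
$\Delta_{ab}$. The part of the circle within distance $K^{-2}L^{-3}$ of any of
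these points has measure $O(1/L)$. Put $\beta=L^{-0.04}/10$. By averaging, there
is a point $z_*$ in the rest of the circle such that $|\Delta_{ab}(z_*)|>V$ for
at least $\beta k(k-1)/2$ pairs $\{a,b\}$. Let $D_*$ be the disk of radius
$K^{-2}L^{-6}$ about $z_*$. By \eqref{eq:log-derivative}, we have
$|\Delta_{ab}'/\Delta_{ab}|\leq3K^2L^5$ on $D_*$, and so
$|\Delta_{ab}|\geq|\Delta_{ab}(z_*)|/2$ there, for all pairs.

Form a graph on $I$ by joining $a$ and $b$ when $|\Delta_{ab}(z_*)|\leq V/K$.
Two vertices in the same connected component satisfy
$|\Delta_{ab}(z_*)|\leq V$. If a component has $k'$ vertices, then at most
$(k-k')(k-1)$ pairs are not contained in it, so $k'\leq(1-\beta/2)k$. Let $I'$
be a component with at least $\beta k/2$ vertices if there is one, and otherwise
a minimal union of components with at least $\beta k/2$ vertices. Let
$I''=I\setminus I'$. Then both sets have at most $(1-\beta/2)k$ elements, and
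\begin{equation}\label{eq:separated}
|\Delta_{ab}|\geq\frac V{2K}\quad\text{on }D_*,\qquad a\in I',\ b\in I''.
\end{equation}

\smallskip\noindent
\emph{Step 2: splitting the Wronskian.}
Write $I'=\{a_1,\dots,a_u\}$ and $I''=\{b_1,\dots,b_v\}$. For $0\leq i\leq u$
and $0\leq j\leq v$, let $W_{i,j}$ denote $W_J$ for
$J=\{a_1,\dots,a_i,b_1,\dots,b_j\}$. By \eqref{eq:W-upper} and the induction
hypothesis, Lemma \ref{lem:jensen} applies to each $W_{i,j}$ with
$0<i+j<k$, with $X=S_{i+j}$. There are at most $K^2$ of these functions, and
$W_{0,0}=1$. By Markov's inequality there is a point $z\in D_*$, at which none
of them vanishes, such that
\begin{gather}
\sum_{i+j<k}\left|\frac{W_{i,j}'(z)}{W_{i,j}(z)}\right|
\leq3K^4L^7S_K\leq\frac V{4K},\label{eq:generic1}\\
\log|W_{u,0}(z)W_{0,v}(z)|\geq-3L^2(S_u+S_v).\label{eq:generic2}
\end{gather}
The classical Wronskian identity
$$
\operatorname{Wr}(\mathbf f)\operatorname{Wr}(\mathbf f,\phi,\psi)
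=\operatorname{Wr}\bigl(\operatorname{Wr}(\mathbf f,\phi),
\operatorname{Wr}(\mathbf f,\psi)\bigr),
$$
valid for any tuple $\mathbf f$, shows that for $i,j\geq1$,
$$
\left|\frac{W_{i,j}W_{i-1,j-1}}{W_{i,j-1}W_{i-1,j}}\right|
=\left|\Delta_{a_ib_j}+\frac{W_{i,j-1}'}{W_{i,j-1}}
-\frac{W_{i-1,j}'}{W_{i-1,j}}\right|.
$$
At the point $z$ the right side is at least $1$, by \eqref{eq:separated} and
\eqref{eq:generic1}. The product over all $i,j\geq1$ telescopes, and gives
$|W_I(z)|\geq|W_{u,0}(z)W_{0,v}(z)|$. Since
$$
3L^2(S_u+S_v)\leq6L^2(1-\beta/2)^{L^{0.05}}S_k
\leq6L^2\exp(-L^{0.01}/20)S_k\leq S_k,
$$
the claim \eqref{eq:W-lower} follows from \eqref{eq:generic2}.

\smallskip\noindent
\emph{Step 3: conclusion.}
Let $I=\{1,\dots,K\}$, and let $\mu$ be the maximum in the statement. The
Wronskian is unchanged if $\phi_1$ is replaced by $\sum_j\phi_j$. So the
argument for \eqref{eq:W-upper} gives $|W_I|\leq\mu e^{S_1}$ on the disk
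concentric with $D$ of half the radius. By \eqref{eq:W-upper},
\eqref{eq:W-lower} and Lemma \ref{lem:jensen}, we have $\log|W_I|\geq-L^2S_K$
somewhere on that disk. Hence $\log\mu\geq-S_1-L^2S_K\geq-V$.
\end{proof}

\subsection{Removing a symmetric factor}

We now apply Lemma \ref{lem:borel} to the rotations of $f$, after grouping
together those which leave $g$ almost unchanged.

\begin{proposition}\label{prop:symmetry}
Let $(\Pi,g)$ be $L$-admissible, let $f=\Pi e^g$, let $r\in[e^{-L},e^{-\eps}]$,
and let $d\leq\exp(L^{0.82})$ be a positive integer. Then there is a divisor $q$
of $d$ such that $g^*=g-g_{0,q}$ satisfies
\begin{equation}\label{eq:gain}
M(e^{-\eps},g^*)\leq e^{(1-\kappa)L},
\end{equation}
and such that, for every $l$ satisfying \eqref{eq:small-component},
\begin{equation}\label{eq:new-gaps}
M\bigl(e^{-\eps},(\Pi e^{g^*})_{l,q}\bigr)\leq e^{-L}.
\end{equation}
\end{proposition}

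\begin{proof}
We have $|\wh g(n)|\leq e^L$ and
$\sum_n|\wh g(n)|e^{-n\eps}>e^{(1-\kappa)L}$. The terms with $n>L^2$ contribute
at most $1$ to this sum. So there is $1\leq n_*\leq L^2$ with
$|\wh g(n_*)|e^{-n_*\eps}\geq e^{(1-2\kappa)L}$. For
$0\leq k\leq k_1:=\lceil3\log L\rceil$, put
\begin{gather*}
t_k=(1-5\delta)^k,\qquad V_k=\exp\bigl((1-5\kappa)L+kL^{0.99}\bigr),\\
q_k=\gcd\bigl(\{d\}\cup\{n:|\wh g(n)|t_k^n>V_k\}\bigr).
\end{gather*}
Then $t_k\geq e^{-\eps}$ and $V_k\leq e^{(1-4\kappa)L}$, so every $q_k$ divides
$n_*$. Also $q_k\mid q_{k+1}$. Since $2^{k_1}>L^2$, there is $k<k_1$ with
$q_k=q_{k+1}$. Fix this $k$, and put
$$
q=q_k,\qquad G=g_{0,q},\qquad t=(1-\delta)t_k,\qquad S=LV_k.
$$
Note that $e^{-\eps}\leq t_{k+1}\leq(1-4\delta)t$. If $q\nmid n$ then
$|\wh g(n)|t_k^n\leq V_k$. Hence $M(t,g^*)\leq V_k/\delta$, which proves
\eqref{eq:gain}.

Suppose that $l$ satisfies \eqref{eq:small-component} but not
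\eqref{eq:new-gaps}, and let $P=(\Pi e^{g^*})_{l,q}$. Let $K=d/q$, and let
$\alpha_1=1,\alpha_2,\dots,\alpha_K$ represent the $d$th roots of unity modulo
the $q$th roots of unity. Put
$$
P_j(z)=\alpha_j^{-l}P(\alpha_jtz),\qquad h_j(z)=G(\alpha_jtz).
$$
Since $f_{l,q}=Pe^G$ and $f_{l,d}=(f_{l,q})_{l,d}$, formula \eqref{eq:average}
gives
\begin{equation}\label{eq:relation}
\sum_{j=1}^KP_j(z)e^{h_j(z)}=Kf_{l,d}(tz).
\end{equation}

Let us check the hypotheses of Lemma \ref{lem:borel}. By \eqref{eq:average}, we
have $|h_j|\leq e^L$ and $\log|P_j|\leq V_0+V_k/\delta\leq S$ on $\D$. As
\eqref{eq:new-gaps} fails, $M(1-4\delta,P_j)\geq e^{-L}\geq e^{-S}$. If
$i\neq j$, then the order of $\alpha_i/\alpha_j$ divides $d$ but not $q_{k+1}$.
So there is $n$ with $|\wh g(n)|t_{k+1}^n>V_{k+1}$ and
$\alpha_i^n\neq\alpha_j^n$. This $n$ is a multiple of $q$, and
$|\alpha_i^n-\alpha_j^n|\geq1/d$. By Cauchy's inequality,
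$$
M(1-4\delta,h_i'-h_j')\geq V_{k+1}/d\geq S\exp(L^{0.98}).
$$

Now let $B=\max_{|z|=r}\re g$ be attained at $z_1$. Let $D$ be the closed disk
of radius $e^{-2L}$ which lies in $|z|\leq r/t$ and contains $z_1/t$. Since
$\re G(z_1)\geq B-S$, we have $\re h_1\geq B-S-1$ on $D$. Lemma \ref{lem:borel},
\eqref{eq:relation} and \eqref{eq:small-component} then give
$$
-S\exp(L^{0.9})\leq\log K+S+1-e^{(1-3\kappa)L}.
$$
This is impossible, because $S\leq Le^{(1-4\kappa)L}$.
\end{proof}

\section{The descent}\label{sec:descent}

\subsection{Reaching a bounded modulus}

Both theorems follow from the next statement. Its essential feature is that it
assumes no upper bound for $g$.

\begin{proposition}\label{prop:descent}
Let $0<\kappa<1/5$, $0<\gamma'<\gamma\leq1$, $X_0\geq1$ and $n_0\in\N$. Then
there exists $A_0$ with the following property. Let $\Pi$ and $g$ be analytic on
$|z|\leq R$, with $g(0)=0$, and suppose that the indices of the vanishing Taylor
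coefficients of $\Pi e^g$ form a $(\gamma,X_0)$-abundant set. Suppose also that
$$
A:=\max_{n\leq n_0}|\wh g(n)|(R/2)^n\geq A_0,\qquad
\log M(R,\Pi)\leq A^{1-5\kappa}.
$$
Then there exist $1\leq Q\leq n_0$ and a function $h$, obtained from $g$ by
deleting some Taylor terms of degree greater than $n_0$, such that
\begin{equation}\label{eq:descent}
M\bigl(R/2,(\Pi e^{h-h_{0,Q}})_{l,Q}\bigr)\leq1/A
\end{equation}
for at least $\gamma'Q$ classes $l$ modulo $Q$.
\end{proposition}

\begin{proof}
Starting from $(g_0,r_0,\gamma_0)=(g,R,\gamma)$, we construct triples
$(g_i,r_i,\gamma_i)$. We write $L_i=\log M(r_i,g_i)$ and $\eps_i=L_i^{-0.01}$,
and always take
$$
r_{i+1}=r_ie^{-\eps_i},\qquad \gamma_{i+1}=\gamma_i-\eps_i.
$$
The following properties will be maintained:
\begin{enumerate}[label=(\roman*)]
\item $r_i\geq R/2$, and $g_i$ is analytic on $|z|\leq R$ and is obtained from
$g$ by deleting terms of degree greater than $n_0$;
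\item $L_j\leq(1-\kappa)L_{j-1}$ for $1\leq j\leq i$;
\item with $f_i=\Pi e^{g_i}$, the set $Z_i=\{n:|\wh{f_i}(n)|r_i^n\leq1\}$ is
$(\gamma_i,X_0)$-abundant.
\end{enumerate}

Suppose that they hold at stage $i$. By (i) and Cauchy's inequality,
$L_i\geq\log A$. By (ii), it follows that
$\sum_{j\leq i}\eps_j=O((\log A)^{-0.01})$, uniformly in $i$. So if $A_0$ is
large, then $r_{i+1}\geq R/2$, $\gamma_{i+1}>\gamma'$, and the results of
Sections \ref{sec:gaps} and \ref{sec:symmetry} are available with $L=L_i$.

If $\log M(r_{i+1},g_i)\leq(1-\kappa)L_i$, we take $g_{i+1}=g_i$, and (i)--(iii)
persist. Otherwise the pair $(\Pi(r_iz),g_i(r_iz))$ is $L_i$-admissible.
Propositions \ref{prop:components} and \ref{prop:symmetry} then give $q\mid d$
such that $g^*=g_i-(g_i)_{0,q}$ satisfies
\begin{equation}\label{eq:step}
M(r_{i+1},g^*)\leq e^{(1-\kappa)L_i},\qquad
M\bigl(r_{i+1},(\Pi e^{g^*})_{l,q}\bigr)\leq e^{-L_i}\leq1/A.
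\end{equation}
The second estimate holds for at least $\gamma_{i+1}d$ classes modulo $d$, and
hence for at least $\gamma_{i+1}q$ classes modulo $q$. If $q\leq n_0$, we stop,
and take $Q=q$ and $h=g_i$.

If $q>n_0$, we take $g_{i+1}=g^*$. Then (i) and (ii) persist. To check (iii),
note that $f_{i+1}$ and $f_i$ have the same coefficients of index less than $q$.
So $Z_{i+1}\supseteq Z_i\cap[0,q)$, and this provides the required $Y$ whenever
$X_0\leq X\leq q/2$. If $X>q/2$, then $[X,2X]$ contains a multiple $Y$ of $q$.
By \eqref{eq:step}, $Z_{i+1}$ contains at least $\gamma_{i+1}q$ full classes
modulo $q$, and so $|Z_{i+1}\cap[0,Y)|\geq\gamma_{i+1}Y$.

The process must stop, since $L_i$ decreases geometrically while staying at
least $\log A$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:borel}}

We let $R\to\infty$ in Proposition \ref{prop:descent} to produce missing residue
classes, and then apply Lemma \ref{lem:periodic}.

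\begin{proof}[Proof of Theorem \ref{thm:borel}]
We may assume that $a=0$. Since $e^g$ is a function of $z^q$, the set
$\supp\wh f$ lies in $m$ classes modulo $q$, and so its upper density is at most
$m/q$. Suppose that it is smaller, and choose
$$
1-m/q<\gamma'<\gamma<1-\ud(\supp\wh f).
$$
Then the complement of $\supp\wh f$ is $(\gamma,X_0)$-abundant for some $X_0$.
Choose $n_0$ so that $\supp\wh g\cap[1,n_0]$ has greatest common divisor $q$.
The least element $n_1$ of this set exceeds $\lambda$, so we can choose
$0<\kappa<1/5$ with $(1-5\kappa)n_1>\lambda$. As
$A\geq|\wh g(n_1)|(R/2)^{n_1}$ and $\Pi$ has order at most $\lambda$,
Proposition \ref{prop:descent} applies for all large $R$.

Along a suitable sequence $R\to\infty$, the modulus $Q$ and the set $\mathcal L$
of classes in \eqref{eq:descent} are constant, and each Taylor coefficient of
$h$ is eventually constant. By dominated convergence, $h$ tends locally
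uniformly to an entire function $\wt g$, obtained from $g$ by deleting terms of
degree greater than $n_0$. In particular, the exponents of $\wt g$ still have
greatest common divisor $q$. Passing to the limit in \eqref{eq:descent}, and
multiplying by $\exp\wt g_{0,Q}$, we obtain
$$
(\Pi e^{\wt g})_{l,Q}\equiv0,\qquad l\in\mathcal L.
$$
By Lemma \ref{lem:periodic}, $\supp\wh\Pi$ avoids the classes $l$ modulo
$\gcd(q,Q)$, for $l\in\mathcal L$. Their union has density at least
$|\mathcal L|/Q\geq\gamma'$, and is a union of classes modulo $q$. Hence
$m/q\leq1-\gamma'$, contrary to the choice of $\gamma'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:landau}}

Here the density hypothesis forces every component in \eqref{eq:descent} to be
small.

\begin{proof}[Proof of Theorem \ref{thm:landau}]
Suppose that for each $k\in\N$ there is a function $f_k$ of the given form which
is analytic in $|z|<k$ and has fewer than $p$ zeros there. Passing to a
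subsequence, we may assume that the number of zeros is constant, and that each
zero either converges or tends to infinity. Let $\Pi_k$ be the monic polynomial
formed from the zeros of the first kind. Then $\Pi_k$ tends to a monic
polynomial $\Pi$ of degree less than $p$. Moreover, there are $R_k\to\infty$ and
functions $g_k$, analytic on $|z|\leq R_k$, such that
$$
\Pi_k(0)f_k=\Pi_ke^{g_k},\qquad g_k(0)=0.
$$

We claim that $\liminf_k\max_{n\leq p}|\wh{g_k}(n)|>0$. Otherwise, comparing
coefficients up to degree $p$ and passing to the limit along a subsequence, we
would get
$$
\Pi(0)(1+a_1z+\dots+a_pz^p)=\Pi(z).
$$
Since $a_p\neq0$ and $\deg\Pi<p$, this gives $\Pi(0)=0$ and then $\Pi\equiv0$,
which is false.

Take $n_0=p$, $\kappa=1/10$ and $1-1/p<\gamma'<\gamma<1-\ud(\calN)$. The
vanishing coefficients of $f_k$ form a $(\gamma,X_0)$-abundant set, with $X_0$
independent of $k$. By the claim, the quantity $A=A_k$ of Proposition
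\ref{prop:descent} is at least a positive constant times $R_k$, whereas
$\log M(R_k,\Pi_k)=O(\log R_k)$. So the proposition applies for large $k$. As
$Q\leq p$, we have $\gamma'Q>Q-1$, and therefore \eqref{eq:descent} holds for
every class modulo $Q$. Summing over the classes, we find functions $u_k$ with
$u_k(0)=0$ and
$$
M(R_k/2,\Pi_ke^{u_k})\leq p/A_k\to0.
$$
But $\Pi_k$ is monic, so by Jensen's formula the mean of $\log|\Pi_ke^{u_k}|$
over the unit circle is non-negative. This is a contradiction.
\end{proof}

\subsection{Necessity of the hypotheses}\label{subsec:necessity}

Let $n(r)$ be the number of zeros of $f$ in $|z|\leq r$. By Theorem
\ref{thm:borel}, a function of infinite order with Fabry gaps cannot satisfy
$n(r)=O(r^C)$. We first show that $C$ cannot be replaced by any function tending
to infinity, however fast $f$ grows. For sufficiently fast growth the value $0$
is then deficient, as in Murai's example \cite{Murai}. As in the proof of
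\cite[Theorem 1.1]{MS}, we multiply polynomials in rapidly increasing powers of
$z$.

\begin{proposition}\label{prop:sharp}
Let $\varphi$ and $\chi$ be increasing functions on $[1,\infty)$ which tend to
infinity. Then there is an entire function $f$ with Fabry gaps such that
$n(r)\leq r^{\varphi(r)}$ and $\log M(r,f)\geq\chi(r)$ for all large $r$.
\end{proposition}

\begin{proof}
Put $D_0=r_0=0$. At stage $k\geq1$, choose an integer $q_k\geq k(D_{k-1}+1)$
with $2^{q_k-1}\geq\chi(2k+2)$. Then choose a multiple $r_k$ of $k$ with
$r_k>\max(r_{k-1},2q_k)$ and $\varphi(r_k)\geq q_k+1$. Put $m_k=(r_k/k)^{q_k}$
and $D_k=D_{k-1}+m_kq_k$. The product
$$
f(z)=\prod_{k\geq1}\bigl(1+(z/r_k)^{q_k}\bigr)^{m_k}
$$
is entire, because $\sum_k(|z|/k)^{q_k}$ converges locally uniformly. If
$q_k\leq x<q_{k+1}$, then $\supp\wh f\cap[0,x]$ lies in $[0,D_{k-1}]+q_k\Z$, and
so has at most $2x/k$ elements. Thus $f$ has Fabry gaps. For
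$r_k\leq r<r_{k+1}$,
$$
n(r)=D_k\leq2m_kq_k\leq r_k^{q_k+1}\leq r^{\varphi(r)}.
$$
Finally, for $2k\leq r\leq2k+2$,
$$
\log M(r,f)\geq m_k\log\bigl(1+(2k/r_k)^{q_k}\bigr)\geq2^{q_k-1}\geq\chi(r).
\qedhere
$$
\end{proof}

Next we show that upper density cannot be replaced by lower density in either
theorem. Start with $g_1(z)=z$ and $N_0=1$. Given a polynomial $g_k$ of degree
at most $N_{k-1}$, choose $n_k>N_{k-1}$ so large that the Taylor polynomial
$P_k$ of $e^{g_k}$ of order $n_k$ has a logarithm within $2^{-k}$ of $g_k$ on
$|z|\leq k+1$. Let $g_{k+1}$ be a Taylor polynomial of $\log P_k$, of order
$N_k\geq kn_k$, which is within $2^{-k}$ of $\log P_k$ on $|z|\leq k$. Then
$g_{k+1}$ and $g_k$ agree up to degree $n_k$, and $g_k$ converges locally
uniformly to an entire function $g$. The function $e^g=1+z+\cdots$ has no zeros,
and agrees with $P_k$ up to degree $N_k$. Its coefficients therefore vanish on
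every interval $(n_k,N_k]$, and its Taylor support has lower density $0$. By
Theorem \ref{thm:borel}, the upper density is $1$.

Our argument needs a positive proportion of vanishing coefficients, and we do
not know how far this can be weakened for particular sets. The following is a
natural test case.

\begin{problem}
Is there an entire function $f(z)=1+z+\cdots$ without zeros such that
$\wh f(n)=0$ for every prime $n$?
\end{problem}

\end{document}
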